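\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}

\title{Small sets with no unique difference are symmetric:\\
the asymptotic solution of Feit's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(p)$ be the largest integer such that every nonempty subset of $\F_p$ with at most $f(p)$ elements has a unique difference. The known bounds were $\log_2p\le f(p)\le(2+o(1))\log_3p$, and Do Duc and Schmidt showed that the upper bound is sharp among symmetric sets. We prove that, for large $p$, every set with no unique difference and at most $2\log p$ elements is a translate of a symmetric set. This removes the symmetry hypothesis from their theorem for large $p$ and gives $f(p)\sim2\log_3p$. For almost all primes we also find the second term:
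\[
f(p)=2\log_3p+\bigl(2\log_3\tfrac32+o(1)\bigr)\frac{\log p}{\log\log p}.
\]
Finally, the least value of $|A|+|B|$ for which $A+B$ has no uniquely represented element is $(2+o(1))\log_2p$.
\end{abstract}

\section{Introduction}

Throughout, $p$ is an odd prime, $\log$ is the natural logarithm, and the sets $A,B$ are nonempty. A subset $A$ of an abelian group has a \emph{unique difference} if some element equals $a-b$ for exactly one $(a,b)\in A^2$. A pair $(A,B)$ has a \emph{unique sum} if some element equals $a+b$ for exactly one $(a,b)\in A\times B$. A set $A$ is \emph{symmetric} if $A=-A$.

Feit (see \cite{Str}) asked for the largest integer $f(p)$ such that every $A\subseteq\F_p$ with $|A|\le f(p)$ has a unique difference. Let $g(p)\ge f(p)$ be the corresponding number for symmetric sets. Let $h(p)$ be the least value of $|A|+|B|$ over pairs of subsets of $\F_p$ with no unique sum.

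\subsection*{Previous results}

Straus \cite{Str} proved a logarithmic lower bound for $f(p)$, and the upper bound $g(p)\le(2+o(1))\log_3p$. Browkin, Divi\v s and Schinzel \cite{BDS} proved that $A\subseteq\F_p$ has a unique difference if $p>2^{|A|-1}$. They also proved that
\begin{equation}\label{eq:BDS}
(A,B)\text{ has a unique sum if }\ p>\min\bigl(2^{|A|+|B|-2},\,|A|^{|B|-1},\,|B|^{|A|-1}\bigr).
\end{equation}
Lev \cite{Lev} extended the bounds with base $2$ to finite abelian groups. Do Duc and Schmidt matched Straus's bound under a symmetry hypothesis.

\begin{thm}[Do Duc--Schmidt \cite{DS}]\label{thm:DS}
If $p\ge5$ and $A\subseteq\F_p$ is symmetric with $3^{\lfloor|A|/2\rfloor}\le p$ (equivalently, $|A\setminus\{0\}|\le2\log_3p$), then $A$ has a unique difference.
\end{thm}

For general sets, the best bounds known to us left $f(p)/\log_2p$ asymptotically anywhere between $1$ and $2/\log_23=1.261\ldots$.

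For pairs, Leung and Schmidt \cite{LS} proved that there is a unique sum if $p>12^{(|A|+|B|-2)/4}$, so that $h(p)\ge1.115\log_2p$. Call a set \emph{balanced} if each of its elements is the midpoint of two distinct elements of the set. Nedev \cite{Ned} constructed balanced sets $B\subseteq\F_p$ of size $(1+o(1))\log_2p$. For balanced $B$ the pair $(B,B)$ has no unique sum, so $h(p)\le(2+o(1))\log_2p$.

The recent papers \cite{Bed,CY,HY} treat a different problem, in which $a+b$ and $b+a$ count as the same representation in $A+A$. There the extremal size is $(\log p)^{2+o(1)}$.

\subsection*{New results}

Our main theorem says that a small set with no unique difference is exactly symmetric about some point.

\begin{thm}\label{thm:rigid}
Suppose that $A\subseteq\F_p$ has $n$ elements, has no unique difference, and is not a translate of a symmetric set. Then
\[
\log p\le\frac{\log50}{8}\,n+O(n^{4/5}),
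\]
with an absolute implied constant. In particular, since $\frac18\log50=0.489\ldots<\frac12$, for large $p$ every subset of $\F_p$ with no unique difference and at most $2\log p$ elements is a translate of a symmetric set.
\end{thm}

\begin{cor}\label{cor:feit}
There is an absolute constant $p_0$ such that, for $p\ge p_0$, \emph{every} $A\subseteq\F_p$ with $3^{\lfloor|A|/2\rfloor}\le p$ has a unique difference, and $f(p)=g(p)$. In particular
\[
f(p)=(2+o(1))\log_3p .
\]
\end{cor}

\begin{proof}
We have $2/\log3<2$. So for large $p$, a counterexample to the first assertion has at most $2\log p$ elements, and Theorem~\ref{thm:rigid} makes it a translate of a counterexample to Theorem~\ref{thm:DS}. Likewise, by Straus's bound, a smallest set with no unique difference has at most $2\log p$ elements. It therefore has a symmetric translate, and $g(p)\le f(p)$.
\end{proof}

We have not computed $p_0$. Some restriction on $p$ is needed for the identity $f(p)=g(p)$. The five nonzero squares in $\F_{11}$ have no unique difference, so $f(11)\le4$, whereas $g(11)\ge5$ by Theorem~\ref{thm:DS}.

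The next result improves Theorem~\ref{thm:DS} for almost all primes even for symmetric sets, and its constant is sharp. Put $\kappa=2\log_3(3/2)=0.738\ldots$.

\begin{thm}\label{thm:second}
\textup{(a)} As $p\to\infty$,
\[
f(p)\le g(p)\le2\log_3p+(\kappa+o(1))\frac{\log p}{\log\log p}.
\]
\textup{(b)} For fixed $0<\alpha<1$, at most $X^{\alpha+o(1)}$ primes $p\le X$ satisfy
\begin{equation}\label{eq:exc}
f(p)\le2\log_3p+\alpha\kappa\frac{\log p}{\log\log p}.
\end{equation}
Consequently $f(p)=g(p)=2\log_3p+(\kappa+o(1))\log p/\log\log p$ along a set of primes of relative density one.
\end{thm}

The method of Theorem~\ref{thm:rigid} also settles the problem for pairs asymptotically.

\begin{thm}\label{thm:pairs}
We have $h(p)\ge2\log_2p-O((\log p)^{4/5})$. Hence $h(p)=(2+o(1))\log_2p$.
\end{thm}

\begin{cor}\label{cor:groups}
Let $p$ be sufficiently large, and let $G$ be a finite abelian group whose order has no prime factor less than $p$. Then every $A\subseteq G$ with $3^{\lfloor|A|/2\rfloor}\le p$ has a unique difference.
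\end{cor}

\subsection*{Method}

As in \cite{DS,LS}, we bound $p$ by a nonzero minor of a matrix of additive relations. We first set aside $o(n)$ of the $n$ variables and use them to merge the others into classes. This step, a random sample followed by elimination along a forest, is a one-round, signed form of the compression used by Hou and Yang \cite{HY}. Classes of size one, or of size at least three, contribute little to the minor. The key new point is that if $A$ is not exactly symmetric, then every class of size two occurs in an unusually short relation.

Theorem~\ref{thm:second} is analogous to the theorems of Brauer \cite{Bra} and Erd\H os \cite{Erd} on addition chains. Its sharp constant comes from Lemma~\ref{lem:det}, which bounds a determinant in terms of the short cycles of a digraph.

\section{Relations and elimination}

Let $V$ be a finite set, and let $e_a$ $(a\in V)$ be the standard basis of $\Z^V$. A finite set $\cR\subseteq\Z^V$ is \emph{$p$-defective} if its rank over $\F_p$ is less than its rank over $\Q$. By the Smith normal form, this holds if and only if $\Z^V/\langle\cR\rangle$ has an element of order $p$. We call the members of $\cR$ \emph{relations}. The first lemma is standard; compare \cite[Section~4]{DS}.

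\begin{lem}\label{lem:defect}
\textup{(i)} If $A\subseteq\F_p$ has no unique difference, then, with $V=A$, the following set is $p$-defective:
\[
\cR(A)=\{e_a-e_b-e_c+e_d:\ a,b,c,d\in A,\ a-b=c-d\}.
\]
\textup{(ii)} If $A,B\subseteq\F_p$ and $(A,B)$ has no unique sum, then, with $V$ the formal disjoint union $A\sqcup B$, the following set is $p$-defective:
\[
\cR(A,B)=\{e_a+e_b-e_c-e_d:\ a,c\in A,\ b,d\in B,\ a+b=c+d\}.
\]
\end{lem}

\begin{proof}
Suppose that the two ranks agree. The integer vectors orthogonal to all relations form a direct summand of $\Z^V$. By comparing dimensions, its reduction modulo $p$ is the full solution space over $\F_p$. Hence the solution $(a)_{a\in V}$ lifts to an integer solution $(y_a)_{a\in V}$. The $y_a$ are distinct on $A$, and in case (ii) also on $B$.

In case (i), choose $a$ maximizing and $b$ minimizing $y$. Then $a-b$ is a unique difference. In case (ii), choose $a\in A$ and $b\in B$ maximizing $y$ on these sets. Then $a+b$ is a unique sum. Both conclusions contradict the hypothesis.
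\end{proof}

\begin{lem}\label{lem:sample}
Let $n=|V|$ be sufficiently large. Suppose that for each $a\in V$ we are given a set $B_a\subseteq V$ with $|B_a|\ge n/(\log n)^2$ and an injection $B_a\to V^2$, $b\mapsto(c(a,b),d(a,b))$. Then there is $S\subseteq V$ with $|S|\le4n^{7/9}$ such that, for each $a\in V$, some $b\in B_a\cap S$ satisfies $c(a,b)\in S$ or $d(a,b)\in S$.
\end{lem}

\begin{proof}
Choose independent random sets $S_1,S_2\subseteq V$, each containing each element independently with probability $n^{-2/9}$. Put $S=S_1\cup S_2$.

Fix $a$. By injectivity, one of the functions $c(a,\cdot)$ and $d(a,\cdot)$, say the first, takes at least $\sqrt n/\log n$ values. Choose one $b$ for each value. For these $b$, the events ``$b\in S_1$ and $c(a,b)\in S_2$'' are independent and have probability $n^{-4/9}$. So the requirement fails for some $a$ with probability at most $n\exp(-n^{1/18}/\log n)=o(1)$. By Markov's inequality, $|S|\le4n^{7/9}$ with probability at least $1/2$.
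\end{proof}

\begin{lem}\label{lem:elim}
Let $p\ge5$ and $|V|=n$. Let $\cR\subseteq\Z^V$ be $p$-defective, with $\|v\|_1\le4$ for all $v\in\cR$. Let $S\subseteq V$ and $r=|S|$. Let $\Gamma$ be a simple graph on $V\setminus S$ such that, for each edge $\{a,c\}$, some relation restricts on $V\setminus S$ to $\pm(e_a-\varepsilon_{ac}e_c)$ with $\varepsilon_{ac}=\pm1$. Let $\cC$ be the set of components of $\Gamma$.

Then there is a homomorphism $\phi:\Z^V\to\Z^{\cC}$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] We have $\phi(e_a)=0$ for $a\in S$, and $\phi(e_a)=\pm e_C$ for $a\in C\in\cC$. All these signs are $+$ if all $\varepsilon_{ac}=1$.
\item[\textup{(ii)}] For $v\in\cR$, put $v^*=e_C$ if $\phi(v)$ is a nonzero multiple of some $e_C$, and $v^*=\phi(v)$ otherwise. Any list of relations whose images under $\phi$ are linearly independent over $\Q$ extends to a list of relations $v_1,\dots,v_\rho$ with
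\[
\rho\le|\cC|+r\qquad\text{and}\qquad p\le(96n^2)^r\Delta .
\]
Here $\Delta$ is the largest absolute value of a square minor of the matrix with rows $v_1^*,\dots,v_\rho^*$, the empty minor being $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a rooted spanning tree in each component. For a nonroot vertex $a$ with parent $c$, the group $\langle\cR\rangle$ contains a vector $u_a=e_a-\varepsilon_{ac}e_c+w_a$ with $w_a\in\Z^S$ and $\|w_a\|_1\le2$. By triangularity, the $u_a$, together with the standard vectors of the roots and of the elements of $S$, form a basis of $\Z^V$.

Identify each root with its component, and let $\pi:\Z^V\to\Z^S\oplus\Z^{\cC}$ be the projection that kills the $u_a$. Let $\phi$ be its second component. Following the tree from $a$ to its root proves (i), and shows that the $\Z^S$-component of $\pi(e_a)$ has $\ell^1$-norm at most $2n$.

Since $\ker\pi\subseteq\langle\cR\rangle$, we have $\Z^V/\langle\cR\rangle\cong(\Z^S\oplus\Z^{\cC})/\langle\pi(\cR)\rangle$. So $\pi(\cR)$ is $p$-defective. Form the matrix with rows $\pi(v)$, $v\in\cR$, and multiply its $S$-columns by $12$. Whenever $\phi(v)=\mu e_C$ with $\mu\ne0$, divide the row of $v$ by $\mu$; here $|\mu|\le4$. The result is an integer matrix $M$, and neither rank has changed, because $p\ge5$. The entries of $M$ in the $S$-columns have absolute value at most $96n$, and the rest of the row of $v$ is $v^*$.

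The given relations index independent rows of $M$. Extend them to a maximal independent set of rows over $\Q$, indexed by $v_1,\dots,v_\rho$. Then $\rho\le|\cC|+r\le n$. These rows have a nonzero $\rho\times\rho$ minor, and it is divisible by $p$ because $M$ has rank less than $\rho$ modulo $p$. Expand this minor successively along its $S$-columns. There are at most $r$ of them, and each expansion has at most $n$ terms. This gives $p\le(96n^2)^r\Delta$.
\end{proof}

\section{Proof of Theorem \ref{thm:rigid}}

Let $A$ be as in the theorem. Lemma~\ref{lem:defect} and Hadamard's inequality give $p\le4^n$, so by adjusting the implied constant we may assume that $n$ is large. We may also assume $p>2n$, since otherwise the bound is trivial.

Let $\mathcal D$ be the group of translations $x\mapsto x+t$ and reflections $x\mapsto t-x$ of $\F_p$. No reflection preserves $A$, by hypothesis. No nonzero translation does, because $A\ne\F_p$. We show that a small subset of $A$ already detects this.

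\begin{lem}\label{lem:test}
There is $Z\subseteq A$ with $|Z|=O(\sqrt n\log n)$ such that $\gamma(Z)\not\subseteq A$ for every $\gamma\in\mathcal D$ other than the identity.
\end{lem}

\begin{proof}
Call $x\in A$ a \emph{witness} for $\gamma$ if $\gamma(x)\notin A$, and let $D(\gamma)$ be the number of witnesses. Then $D(\gamma\gamma')\le D(\gamma)+D(\gamma')$, and $D(\gamma)\ge1$ unless $\gamma$ is the identity.

Let $T_y$ be the set of $t$ such that translation by $t$ has at most $y$ witnesses. From $\sum_t|A\cap(A-t)|=n^2$ we get $|T_{n/2}|\le2n<p$. For $j=\lfloor\sqrt n/4\rfloor$, the $j$-fold sumset of $T_{2\sqrt n}$ lies in $T_{n/2}$. The Cauchy--Davenport theorem gives $j(|T_{2\sqrt n}|-1)+1\le2n$, so $|T_{2\sqrt n}|=O(\sqrt n)$.

If some reflection $\gamma_0$ has $D(\gamma_0)\le\sqrt n$, then $\gamma\mapsto\gamma\gamma_0$ maps all such reflections injectively to translations by elements of $T_{2\sqrt n}$. Thus only $O(\sqrt n)$ nonidentity maps have $D(\gamma)\le\sqrt n$. Put one witness for each of them into $Z$.

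Now add $\lceil3\sqrt n\log n\rceil$ independent uniformly random elements of $A$. If $D(\gamma)>\sqrt n$, the probability that none of them is a witness for $\gamma$ is at most $n^{-3}$. It is zero if $D(\gamma)=n$. At most $2n^2$ maps have $D(\gamma)<n$, so a union bound finishes the proof.
\end{proof}

For each $(a,b)\in A^2$ choose $(c,d)\in A^2$ with $a-b=c-d$ and $(c,d)\ne(a,b)$. Then $c\ne a$. For fixed $a$, the pair $(c,d)$ determines $b$, so Lemma~\ref{lem:sample} applies with $V=B_a=A$. Let $S$ be the union of $Z$ and the set given by that lemma. Then $r=|S|=O(n^{7/9})$.

Let $\Gamma$ join distinct $x,y\in A\setminus S$ whenever some relation in $\cR(A)$ restricts on $A\setminus S$ to $\pm e_x\pm e_y$. Take $\cC$ and $\phi$ from Lemma~\ref{lem:elim}.

\begin{lem}\label{lem:short}
Let $C\in\cC$.
\begin{enumerate}
\item[\textup{(i)}] If $|C|=1$, then some relation $v$ has $v^*=e_C$.
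\item[\textup{(ii)}] If $|C|=2$, then some relation $v$ has $\phi(v)_C\ne0$ and $\|\phi(v)\|_1\le3$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $C=\{a\}$. There is a relation $v=e_a-e_b-e_c+e_d$ with $c\ne a$, with $b\in S$, and with at least one of $c,d$ in $S$. Its restriction to $A\setminus S$ is $e_a$, or $e_a-e_c$, or $e_a+e_d$. Since $a$ is isolated in $\Gamma$, the restriction must be $e_a$ or $2e_a$. Hence $v^*=e_C$.

(ii) Let $C=\{a,a'\}$, and define a nonidentity element of $\mathcal D$ by
\[
\gamma(x)=\begin{cases}
x+a'-a&\text{if }\phi(e_{a'})=\phi(e_a),\\
a+a'-x&\text{if }\phi(e_{a'})=-\phi(e_a).
\end{cases}
\]
Choose $z\in Z$ with $\gamma(z)\notin A$. Choose $c,d\in A$ with $a-z=c-d$ and $c\ne a$, and put $v=e_a-e_z-e_c+e_d$. Since $z\in S$,
\[
\phi(v)=\phi(e_a)-\phi(e_c)+\phi(e_d),
\]
so $\|\phi(v)\|_1\le3$.

Suppose that $\phi(v)_C=0$. Then $\phi(e_c)=\phi(e_a)$ or $\phi(e_d)=-\phi(e_a)$. In the first case $c=a'$, and $\gamma(z)=z+a'-a=d\in A$. In the second case $d=a'$, and $\gamma(z)=a+a'-z=c\in A$. Both contradict the choice of $z$.
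\end{proof}

Let $m_1,m_2,m_3$ be the numbers of components of size $1$, of size $2$, and of size at least $3$. Then $2m_2+3m_3\le n$.

We build a list of relations in two stages. First take the $m_1$ relations given by Lemma~\ref{lem:short}(i). Then, as long as some component of size two is outside the supports of all the vectors $\phi(v)$ chosen so far, append the relation given for it by Lemma~\ref{lem:short}(ii). Each new vector $\phi(v)$ involves a new coordinate, so these vectors are independent. Extend the list to $v_1,\dots,v_\rho$ by Lemma~\ref{lem:elim}. We now bound the Euclidean norms of the $v_i^*$.

\begin{itemize}
\item The $m_1$ vectors from the first stage have norm $1$.
\item If a vector $v^*$ from the second stage has support of size $j=1,2,3$, then $\|v^*\|_2^2\le1,5,3$ respectively. In each case $\|v^*\|_2^2\le10\cdot2^{-j/2}$. These support sizes sum to at least $m_2$.
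\item Every other $v^*$ is zero, or is a unit vector, or has at least two nonzero entries and $\ell^1$-norm at most $4$. So $\|v^*\|_2^2\le10$.
\end{itemize}

Use Hadamard's inequality, the bound $\rho-m_1\le r+m_2+m_3$, and $10<50^{3/4}$. They give
\[
\Delta^2\le\prod_{i=1}^\rho\max(1,\|v_i^*\|_2^2)
\le10^{\rho-m_1}2^{-m_2/2}
\le10^r\,50^{m_2/2}\,10^{m_3}
\le10^r\,50^{n/4}.
\]
By Lemma~\ref{lem:elim}, $\log p\le\frac n8\log50+O(r\log n)$. Since $r\log n=O(n^{4/5})$, Theorem~\ref{thm:rigid} follows.\qed

\section{Pairs of sets, and general abelian groups}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
The upper bound follows from Nedev's construction, as noted in the introduction. For the lower bound, let $p$ be large and let $(A,B)$ have no unique sum. Put $V=A\sqcup B$ and $n=|V|$. We may assume $n\le2\log_2p$. By \eqref{eq:BDS}, $n$ is large and
\[
\min(|A|,|B|)\ge\frac{\log p}{\log n}\ge\frac n{(\log n)^2}.
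\]

For each $(a,b)\in A\times B$ choose a different pair $(c,d)\in A\times B$ with the same sum. Then $a,b,c,d$ are four distinct elements of $V$. The pair $(c,d)$ together with either of $a,b$ determines the other. So Lemma~\ref{lem:sample} applies, with the partner set of each element being the opposite side of $V$. We obtain a set $S$ of size $r\le4n^{7/9}$ such that, for each $x\in V\setminus S$, some relation in $\cR(A,B)$ restricts on $V\setminus S$ to $e_x$, or to $e_x-e_y$ with $y\ne x$.

Let $\Gamma$ consist of the edges $\{x,y\}$ so obtained, and apply Lemma~\ref{lem:elim} with all signs equal to $1$. If $\Gamma$ has $m_1$ isolated vertices, they give $m_1$ relations whose images are distinct unit vectors. Extend these to $v_1,\dots,v_\rho$. All other components have at least two vertices, so $\rho-m_1\le r+n/2$.

Call a vector an \emph{incidence vector} if it has at most one entry $1$, at most one entry $-1$, and no other nonzero entry. A matrix whose rows are incidence vectors is totally unimodular. The first $m_1$ vectors $v_i^*$ are incidence vectors. Every other $v_i^*$ is a sum of two incidence vectors, since it is a unit vector or has the form $\phi(e_a-e_c)+\phi(e_b-e_d)$. By multilinearity, $\Delta\le2^{\rho-m_1}\le2^{r+n/2}$. (This is a special case of Schinzel's determinant inequality \cite{Sch}.) Hence $\log_2p\le n/2+O(n^{4/5})$, as required.
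\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
Put $N=2\log_3p+1$. Take $p\ge p_0$ so large that $h(q)>N$ for all primes $q\ge p$. We use induction on $|G|$ twice, the trivial group being clear. For nontrivial $G$, fix a surjection $\psi:G\to\F_q$ with $q\ge p$ prime. Write $A_x=A\cap\psi^{-1}(x)$.

First, every pair $(A,B)$ in $G$ with $|A|+|B|\le N$ has a unique sum. Indeed, $(\psi(A),\psi(B))$ has a unique sum $x+y$. After translation into $\ker\psi$, the pair $(A_x,B_y)$ has a unique sum by induction. This gives a unique sum for $(A,B)$.

Now let $3^{\lfloor|A|/2\rfloor}\le p$, so that $|A|\le N$. If $|\psi(A)|=1$, translate $A$ into $\ker\psi$ and use induction. Otherwise, by Corollary~\ref{cor:feit}, $\psi(A)$ has a unique difference $x-y$, and necessarily $x\ne y$. Then $|A_x|+|A_y|\le N$. So $(A_x,-A_y)$ has a unique sum, which is a unique difference of $A$.
\end{proof}

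\section{Proof of Theorem \ref{thm:second}(a)}

Let $A\subseteq\F_p$ be symmetric with $|A|\ge2$. The identity $a-b=(-b)-(-a)$ gives a second representation of $a-b$ unless $b=-a$. It follows that $A$ has no unique difference if and only if
\begin{equation}\label{eq:mid}
\text{for each }a\in A\setminus\{0\}\text{ there are distinct }b,c\in A\text{ with }2a=b+c.
\end{equation}
By symmetry it suffices to check one element of each pair $\pm a$. The condition at $a$ is automatic when $3a\in A$, since $2a=3a+(-a)$.

The following construction is in the spirit of \cite{Str,Bra}. We give it in order to obtain the precise second term. Let $p$ be large, and choose an integer $w$ such that $T=2\cdot3^w$ is within a factor $3$ of $\log p/(\log\log p)^2$. Put $n_0=p$. As long as $n_i\ge3T$, let $w_i$ be the largest integer in $[0,w]$ with $2\cdot3^{w_i}T\le n_i$, and write
\[
n_i=2\cdot3^{w_i}n_{i+1}+d_i,\qquad0\le d_i<2\cdot3^{w_i}\le T.
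\]
Then $n_{i+1}\ge T$, and $n_{i+1}<3T$ if $w_i<w$. So the process stops at an index $k\ge1$ with $T\le n_k<3T$, and $w_i=w$ for all $i<k-1$. Consequently
\begin{equation}\label{eq:constr}
T^k\le p,\qquad\sum_{i<k}w_i\le\log_3p-k\log_32.
\end{equation}

Let $A$ be the image in $\F_p$ of
\[
\{0,\pm1,\dots,\pm n_k\}\cup\{\pm3^jn_{i+1}:0\le i<k,\ 0\le j\le w_i\}.
\]
We check \eqref{eq:mid}. For $0<a<n_k$, use $a-1$ and $a+1$. For $a=3^jn_{i+1}$ with $j<w_i$, use $3a$ and $-a$. For $a=3^{w_i}n_{i+1}$, use $n_i$ and $-d_i$. These lie in $A$ (recall that $n_0\equiv0$), and they are distinct modulo $p$ because $0<n_i-a<p$. The element $n_k$ is covered by the last two cases.

Thus $A$ has no unique difference. By \eqref{eq:constr},
\[
|A|\le6T+2\sum_{i<k}(w_i+1)\le6T+2\log_3p+\kappa\frac{\log p}{\log T}.
\]
Since $T=o(\log p/\log\log p)$ and $\log T\sim\log\log p$, part (a) follows.\qed

\section{Proof of Theorem \ref{thm:second}(b)}

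Fix $\alpha$. By dyadic decomposition, it suffices to count the primes $p\in(X/2,X]$ that satisfy \eqref{eq:exc}, for large $X$. Put $\lambda=\log X$ and $\beta=\log(3/2)$.

For each such prime choose a symmetric set $A$ with no unique difference and of minimum size, and write $|A\setminus\{0\}|=2m$. By Corollary~\ref{cor:feit}, $|A|=f(p)+1$. Hence
\begin{equation}\label{eq:E}
m\log3-\log p\le(\alpha\beta+o(1))\frac\lambda{\log\lambda}.
\end{equation}
In particular $m\le\lambda$. We discard the $O(\lambda^2)$ primes that divide $3^j\pm1$ for some $1\le j\le\lambda$.

\subsection{Encoding the set}

For the remaining primes, the partial injection $\pm a\mapsto\pm3a$ on the $m$ pairs in $A\setminus\{0\}$ has no cycle. It therefore splits them into chains:
\[
A\setminus\{0\}=\bigcup_{i=1}^k\{\pm3^{-j}y_i:0\le j<L_i\},\qquad3y_i\notin A,\qquad\sum_iL_i=m,
\]
where all the listed elements are distinct. For each $i$, use \eqref{eq:mid} to choose an ordered pair of distinct $b_i,c_i\in A$ with $2y_i=b_i+c_i$. Since $y_i\ne0$ and $3y_i\notin A$, we have
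\begin{equation}\label{eq:nondeg}
b_i\ne\pm c_i,\qquad b_i,c_i\notin\{\pm y_i\}.
\end{equation}

The \emph{code} of $p$ consists of $L_1,\dots,L_k$ and two ordered \emph{slots} for each $i$, one for $b_i$ and one for $c_i$. A slot is empty if its element is $0$. Otherwise it contains the triple $(\sigma,l,j)$, with $\sigma=\pm1$ and $0\le j<L_l$, for which its element is $\sigma3^{-j}y_l$. We regard a filled slot as an arc $i\to l$ of \emph{depth} $j$ and \emph{weight} $\sigma3^{-j}/2\in\Q$. By \eqref{eq:nondeg}, loops have depth at least $1$, and two arcs with the same tail and head have different depths.

Let $P$ be the $k\times k$ matrix in which $P_{il}$ is the sum of the weights of the arcs $i\to l$. The arcs leaving any vertex have total absolute weight at most $1$. Also $(I-P)y=0$ in $\F_p^k$, where $y=(y_1,\dots,y_k)^T$.

The digraph is strongly connected. Indeed, the chains indexed by the vertices reachable from a given vertex, together with $A\cap\{0\}$, form a symmetric set satisfying \eqref{eq:mid}. By minimality this set is $A$.

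Next, $I-P$ is nonsingular over $\Q$. Otherwise take $x=Px$ with $\max_i|x_i|=1$. If $|x_i|=1$, then both slots of $i$ are filled, and each has the form $(\sigma,l,0)$ with $\sigma x_l=x_i$. By strong connectivity, all $x_i$ equal $\pm1$. Multiplying $2y_i=b_i+c_i$ by $x_i$ now shows that $\{x_1y_1,\dots,x_ky_k\}$ is balanced. Theorem~\ref{thm:pairs} gives $k\ge(1-o(1))\log_2p$, which contradicts $k\le\lambda$.

The matrix $N=2(I-P)\operatorname{diag}(3^{L_1-1},\dots,3^{L_k-1})$ has integer entries. It is nonsingular over $\Q$ and singular modulo $p$. Thus $p\mid\det N$ and
\begin{equation}\label{eq:N}
p\le|\det N|=3^m(2/3)^k|\det(I-P)|.
\end{equation}
A row of $2(I-P)$ has squared norm at most $6$, $(7/3)^2+1$ or $(22/9)^2$, according as its vertex has zero, one or two loops. All three numbers are less than $7$, so $p\le|\det N|\le3^m(7/9)^{k/2}$. With \eqref{eq:E}, this gives
\begin{equation}\label{eq:k}
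k=O(\lambda/\log\lambda),
\end{equation}
with an absolute implied constant. It also gives $|\det N|\le3^\lambda<(X/2)^2$. Since the code determines $N$, each code belongs to at most one prime in $(X/2,X]$.

\subsection{Large determinants need short cycles}

Let $\ell$ be a large integer. Call an arc \emph{ordinary} if its depth is at most $\ell$ and its head has indegree at most $\ell$. Choose a maximal set $G_0$ of ordinary arcs whose underlying undirected multigraph has no cycle of length at most $2\ell$. Here a loop is a cycle of length $1$, and two arcs joining the same two vertices form a cycle of length $2$. Let $F$ be the set of ordinary arcs outside $G_0$, and put $s=|F|$.

\begin{lem}\label{lem:det}
For every $\varepsilon>0$ there is an $\ell$, depending only on $\varepsilon$, such that
\[
|\det(I-P)|\le(3/2)^se^{\varepsilon k}.
\]
\end{lem}

\begin{proof}
Put $\theta=1-\ell^{-1/2}$. Every eigenvalue $z$ of $P$ has $|z|\le1$, so $|1-z|\le|\theta^{-1}-z|$. Hence
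\begin{equation}\label{eq:damp}
|\det(I-P)|\le\theta^{-k}|\det(I-\theta P)|.
\end{equation}
For the rest of the proof, multiply all arc weights by $\theta$.

Let $U$ be the set of vertices of indegree greater than $\ell$, so that $|U|\le2k/\ell$. Delete the arcs in $F$ and all arcs with head in $U$, and let $P_0$ be the weight matrix of the remaining digraph. Each remaining arc belongs to $G_0$ or has depth greater than $\ell$.

The weight of a walk in this digraph is the product of its arc weights. Call a walk \emph{regular} if it has length at most $\ell$ and uses only arcs of $G_0$. From a fixed starting vertex, the walks of length $j$ have total absolute weight at most $\theta^j$. Those among them that use an arc of depth greater than $\ell$ have total absolute weight at most $j3^{-\ell}$. So the irregular walks from a fixed vertex have total absolute weight at most
\[
\eta=\ell^23^{-\ell}+\frac{\theta^\ell}{1-\theta}.
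\]
This tends to $0$ as $\ell\to\infty$, and we assume $\eta\le1/6$.

By the choice of $G_0$, no regular walk of positive length is closed, and there is at most one regular walk from one given vertex to another. Put $R=(I-P_0)^{-1}=\sum_{j\ge0}P_0^j$. It follows that
\begin{equation}\label{eq:R}
|R_{uu}|\le1+\eta,\qquad|R_{vu}|\le\tfrac12+\eta\quad(v\ne u),
\end{equation}
and that
\begin{equation}\label{eq:P0}
|\det(I-P_0)|\le\exp\Bigl(\sum_{j\ge1}\frac{|\operatorname{tr}P_0^j|}j\Bigr)\le e^{\eta k}.
\end{equation}

Now restore the deleted arcs by writing $\theta P=P_0+JK$. The columns of $J$ and the rows of $K$ are indexed by $F\sqcup U$, as follows.
\begin{itemize}
\item For an arc $u\to v$ in $F$ of weight $\omega$, the column of $J$ is $\omega e_u$ and the row of $K$ is $e_v^T$.
\item For $v\in U$, the column of $J$ is the $v$th column of $\theta P$ and the row of $K$ is $e_v^T$.
\end{itemize}
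With $Q=KRJ$, Sylvester's determinant identity gives
\begin{equation}\label{eq:syl}
\det(I-\theta P)=\det(I-P_0)\det(I-Q).
\end{equation}

Write $|\cdot|$ for the entrywise absolute value of a matrix and $\one$ for an all-ones vector. We have $|P_0|\one+|J|\one\le\one$ entrywise, and therefore
\[
|Q|\one\le K\sum_{j\ge0}|P_0|^j(I-|P_0|)\one=K\one=\one .
\]
In particular, every row of $I-Q$ has norm at most $2$.

Consider the row indexed by an arc $u\to v$ in $F$ of weight $\omega$. The diagonal entry of $Q$ in this row has absolute value $q=|\omega R_{vu}|$. We have $|\omega|\le1/2$, and $|\omega|\le1/6$ if $u=v$. So \eqref{eq:R} gives $q\le1/3$. This row of $I-Q$ therefore has squared norm at most
\[
(1+q)^2+(1-q)^2\le\frac{20}9<\frac94 .
\]
By Hadamard's inequality, $|\det(I-Q)|\le(3/2)^s2^{2k/\ell}$. Together with \eqref{eq:damp}, \eqref{eq:P0} and \eqref{eq:syl}, this gives
\[
|\det(I-P)|\le(3/2)^s\bigl(\theta^{-1}e^\eta4^{1/\ell}\bigr)^k .
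\]
The quantity in parentheses tends to $1$ as $\ell\to\infty$.
\end{proof}

\subsection{Counting codes}

Fix $\varepsilon>0$, and take $\ell$ from Lemma~\ref{lem:det}. By \eqref{eq:N} and that lemma, $\beta(k-s)\le m\log3-\log p+\varepsilon k$. Then \eqref{eq:E} and \eqref{eq:k} give
\begin{equation}\label{eq:ks}
k-s\le(\alpha+O(\varepsilon)+o(1))\frac\lambda{\log\lambda},
\end{equation}
where the constant in $O(\varepsilon)$ is absolute.

We count the codes that admit a choice of $G_0$ with given values of $k$ and $s$.
\begin{itemize}
\item The positive integers $L_1,\dots,L_k$ have sum at most $\lambda$, so they can be chosen in at most $(e\lambda/k)^k$ ways.
\item There are at most $3^{2k}$ ways to declare each slot to be in $G_0$, in $F$, or in neither.
\item Each of the $2k-s$ slots outside $F$ has at most $2m+1\le3\lambda$ possible contents. These choices determine $G_0$, which has maximum degree at most $\ell+2$.
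\item By maximality of $G_0$, the head of an arc in $F$ is at distance less than $2\ell$ from its tail in the undirected graph $G_0$. The depth of the arc is at most $\ell$. So each slot in $F$ has at most $2(\ell+1)(\ell+3)^{2\ell}$ possible contents.
\end{itemize}
As $s\le2k$, there are at most $C_\ell^k(\lambda/k)^k\lambda^{2k-s}$ such codes, where $C_\ell$ depends only on $\ell$.

On the other hand, each of our primes yields $(k-1)!$ different codes with the same $k$ and $s$, by relabelling the vertices $2,\dots,k$. To see that they are different, consider a permutation that preserves a code. If it fixes a vertex, it fixes the heads of the arcs leaving that vertex, because the slots are ordered. If it fixes vertex $1$, it is therefore the identity, by strong connectivity.

Each code belongs to at most one prime, and $(k-1)!\ge(k/2e)^k$. So the number of our primes with given $k$ and $s$ is at most
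\[
\Bigl(\frac{2eC_\ell\lambda^2}{k^2}\Bigr)^k\lambda^{k-s}.
\]
The first factor is $e^{o(\lambda)}=X^{o(1)}$, since $k/\lambda\to0$ uniformly by \eqref{eq:k}. The second is at most $X^{\alpha+O(\varepsilon)+o(1)}$ by \eqref{eq:ks}. There are $O(\lambda^2)$ pairs $(k,s)$, and we discarded $O(\lambda^2)$ primes. Since $\varepsilon$ is arbitrary, part (b) follows.

Finally, there are $X^{1-o(1)}$ primes up to $X$. So for each $\alpha<1$ the primes satisfying \eqref{eq:exc} have relative density zero. Letting $\alpha\to1$ sufficiently slowly, and using part (a) and Corollary~\ref{cor:feit}, gives the last assertion of Theorem~\ref{thm:second}.\qed

\end{document}
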